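\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Harnack Inequality for Stochastic Evolution Equations with Monotone Drifts: a Proof by Linear Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of W.~Liu's dimension-free Harnack inequality and strong Feller property for stochastic evolution equations with strongly dissipative drifts. The two solutions are coupled by a linear feedback with deterministic gain. No non-Lipschitz coupling drift and no coupling time are needed, and one differential inequality shows both that the solutions meet and that the change of measure is controlled. The resulting constant is smaller than the original one, and it is attained asymptotically in a linear example. Another example shows that the coefficients cannot be allowed to depend arbitrarily on the driving noise.
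\end{abstract}

\section{Introduction and main result}

The dimension-free Harnack inequality goes back to Wang \cite{W97}. Arnaudon, Thalmaier and Wang \cite{ATW} showed how to derive it from a coupling and a Girsanov transformation, and Wang \cite{W07} carried this method over to stochastic porous media equations. Liu \cite{L} then proved the inequality for general equations with strongly dissipative drifts in the variational framework, and used it to study ergodicity and contractivity. See \cite{O} for multivalued equations and \cite{W13} for a systematic account.

The proofs in \cite{W07,L,O} add the drift $\beta_t(X_t-Y_t)/\|X_t-Y_t\|_H^{\varepsilon}$ to the equation for the second process $Y$. So does the shortest version known to us, given in the proof of \cite[Theorem 2.1]{W15} for autonomous equations. This drift is not Lipschitz, and solvability of the coupled equation is a separate result \cite[Theorem A.2]{W07}. One then introduces the coupling time, differentiates one power of the distance to bound that time, and differentiates a second power to bound the Girsanov density.

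The purpose of this note is to show that the linear drift $k_t(X_t-Y_t)$ suffices, however nonlinear the equation is. Solvability then comes from the basic existence theorem, there is no stopping time, and only one power of the distance is differentiated. Linear drifts whose gain blows up at the terminal time were introduced by Wang \cite{W11} for SDEs with multiplicative noise. Z.~Liu \cite{LZ} used them, with a pathwise estimate, for reaction-diffusion equations. In those two papers the noise coefficient has a bounded inverse, and the feedback itself controls the cost of the change of measure. Here the noise is Hilbert--Schmidt, so the cost has to be controlled by the dissipation of the drift. The idea of doing so through a power of the distance is from \cite{W07}. Our contribution is a choice of power and gain for which these two ideas fit together.

We now fix the framework. Let $V\subset H\equiv H^*\subset V^*$ be a Gelfand triple, with $H\neq\{0\}$ a separable Hilbert space and $V$ a separable reflexive Banach space. We write $\la\cdot,\cdot\ra$ for the duality of $V^*$ and $V$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, over a filtered probability space $(\Omega,\F,\F_t,\PP)$ satisfying the usual conditions. Consider
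\begin{equation}\label{eq}
\dd X_t=A(t,X_t)\,\dd t+B_t\,\dd W_t,\qquad X_0=x\in H,
\end{equation}
where $A$ takes values in $V^*$, $B$ takes values in the Hilbert--Schmidt operators $(L_2(U;H),\|\cdot\|_2)$, and both are progressively measurable. Fix $\alpha>1$. On each finite interval $[0,T]$ we assume, for constants $\theta,K>0$, a positive adapted $f\in L^1(\dd t\times\PP)$ and all $u,v,z\in V$:
\begin{enumerate}
\item[(A1)] $\lambda\mapsto\la A(t,u+\lambda v),z\ra$ is continuous on $\mathbb R$;
\item[(A2)] $2\la A(t,u)-A(t,v),u-v\ra\le K\|u-v\|_H^2$;
\item[(A3)] $2\la A(t,v),v\ra+\|B_t\|_2^2+\theta\|v\|_V^\alpha\le f_t+K\|v\|_H^2$;
\item[(A4)] $\|A(t,v)\|_{V^*}\le f_t^{(\alpha-1)/\alpha}+K\|v\|_V^{\alpha-1}$.
\end{enumerate}
(The exponent of $f_t$ in (A4) is misprinted as its reciprocal in the arXiv version of \cite{L}.) Besides Girsanov's theorem, we use the following two classical facts.

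\begin{lem}[\cite{KR}; see also {\cite[Theorems 4.2.4, 4.2.5]{PR}}]\label{KR}\
\begin{enumerate}
\item[(a)] Under {\rm(A1)--(A4)}, equation \eqref{eq} has a unique solution $X(x)$ that is adapted, continuous in $H$, and satisfies $\E\int_0^T\|X_t(x)\|_V^\alpha\,\dd t<\infty$.
\item[(b)] If $z\in C([0,T];H)\cap L^\alpha(0,T;V)$ and $z_t=z_0+\int_0^tg_s\,\dd s$ with $g\in L^{\alpha/(\alpha-1)}(0,T;V^*)$, then $\|z_t\|_H^2=\|z_0\|_H^2+2\int_0^t\la g_s,z_s\ra\,\dd s$.
\end{enumerate}
\end{lem}

Put $P_tF(x)=\E F(X_t(x))$. Assume that $B_t$ is injective for $t>0$. Set $\|u\|_{B_t}=\|B_t^{-1}u\|_U$ if $u$ is in the range of $B_t$, and $\|u\|_{B_t}=\infty$ otherwise.

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)}, with $A,B,f$ deterministic or, more generally, depending on $\omega$ only through $\F_0$. Let $\sigma\ge2$ and $\sigma>\alpha-2$. Suppose there are $N:V\to[0,\infty)$ and $\delta,\xi,\gamma\in C[0,\infty)$ with $\delta,\xi>0$ such that, for all $t,\omega$ and $u,v\in V$,
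\begin{gather}
2\la A(t,u)-A(t,v),u-v\ra\le-\delta_tN(u-v)+\gamma_t\|u-v\|_H^2,\label{c1}\\
N(u)\ge\xi_t\|u\|_{B_t}^\sigma\|u\|_H^{\alpha-\sigma}\qquad(u\ne0).\label{c2}
\end{gather}
For $T>0$ define
\[
q=\sigma+2-\alpha,\qquad
a_t=(\delta_t\xi_t)^{1/\sigma}\exp\Big[-\frac q{2\sigma}\int_0^t\gamma_s\,\dd s\Big],\qquad
I=\int_0^Ta_t\,\dd t .
\]
Then $P_T$ is strong Feller. For all $p>1$, $x,y\in H$ and measurable $F\ge0$,
\begin{equation}\label{H}
(P_TF(y))^p\le P_TF^p(x)\,\exp\Big[\frac p{p-1}\,C_*(T,\sigma)\,\|x-y\|_H^{2q/\sigma}\Big],
\end{equation}
where
\[
C_*(T,\sigma)=\frac{2^{\frac2\sigma-1}\,\sigma^2\,T^{1-\frac2\sigma}}{q^{2+\frac2\sigma}\,I^2}.
\]
\end{thm}

\begin{rem}
(1) The main theorem of \cite{L} is \eqref{H}, with the same exponent $2q/\sigma=2+2(2-\alpha)/\sigma$ and with the constant
\[
C(T,\sigma)=\frac{2(\sigma+2)^{2+\frac2\sigma}\,T^{1-\frac2\sigma}}{q^{2+\frac2\sigma}\,I^2}.
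\]
It follows from Theorem \ref{main}, because
\[
\frac{C_*(T,\sigma)}{C(T,\sigma)}=\frac14\Big(\frac\sigma{\sigma+2}\Big)^2\Big(\frac2{\sigma+2}\Big)^{2/\sigma}<\frac14 .
\]
For autonomous equations with $\gamma=0$, the factor $1/4$ is already gained by the estimates in \cite{W15}.

(2) If $\delta,\xi$ are constant and $\gamma\le0$, then $I\ge(\delta\xi)^{1/\sigma}T$. This gives the simplified constant of order $(\delta\xi)^{-2/\sigma}T^{-1-2/\sigma}$ stated in \cite{L}. The condition $\gamma\le0$ is not written there, but it cannot be omitted; see Example \ref{sharp}.

(3) The statement in \cite{L} formally admits all progressively measurable coefficients. In that generality it is false; see Example \ref{random}. This is the reason for our hypothesis on $\F_0$. It also covers any $A,B,f$ that are measurable with respect to a $\sigma$-field $\mathcal G$ independent of $W$: use the filtration generated by $\mathcal G$ and $W$.
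\end{rem}

Section 2 contains the proof, and Section 3 the examples.

\section{Proof of the main theorem}

Fix $T>0$ and $x,y\in H$, and let $X=X(x)$. We steer a process $Y$ from $y$ to $X_T$ by a linear feedback and bound the energy of the feedback pathwise. Girsanov's theorem then absorbs the feedback into the noise.

\subsection{The coupling}

Note first that the hypotheses force $\alpha\ge2$. Indeed, fix $t>0$, $\omega$ and $u\in V\setminus\{0\}$. Apply \eqref{c1} and \eqref{c2} to the pairs $ju/n$, $(j-1)u/n$, multiply by $n$, and sum over $1\le j\le n$. This gives
\[
2\la A(t,u)-A(t,0),u\ra\le-n^{2-\alpha}\delta_t\xi_t\|u\|_{B_t}^\sigma\|u\|_H^{\alpha-\sigma}+\gamma_t\|u\|_H^2,
\]
which is impossible for large $n$ if $\alpha<2$.

For $0\le t<T$ consider
\begin{equation}\label{Y}
\dd Y_t=\big[A(t,Y_t)+k_t(X_t-Y_t)\big]\dd t+B_t\,\dd W_t,\quad Y_0=y,
\qquad k_t=\frac\sigma q\,\frac{a_t}{\int_t^Ta_s\,\dd s}.
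\end{equation}
On $[0,S]$ with $S<T$, the gain $k$ is positive and bounded. The added term $v\mapsto k_t(X_t-v)$ is affine and dissipative, so (A1) and (A2) persist. Moreover,
\[
2\la X_t-v,v\ra\le\|X_t\|_H^2,\qquad \|X_t-v\|_{V^*}\le c\,(\|X_t\|_H+\|v\|_V).
\]
Since $\alpha\ge2$, conditions (A3) and (A4) persist too, with a larger $K$ and with $f_t$ replaced by a multiple of the integrable process $1+f_t+\|X_t\|_H^\alpha$. Lemma \ref{KR}(a) therefore defines $Y$ on every such $[0,S]$, and so on $[0,T)$. Put $Z=X-Y$.

\begin{lem}\label{key}
Almost surely, $Y_t\to X_T$ in $H$ as $t\uparrow T$, and
\begin{equation}\label{energy}
\int_0^T\|k_tZ_t\|_{B_t}^\sigma\,\dd t\le\frac2q\Big(\frac\sigma{qI}\Big)^\sigma\|x-y\|_H^q .
\end{equation}
\end{lem}

\begin{proof}
Let $w_t=\exp\int_0^t(k_s-\gamma_s/2)\,\dd s$. The gain was chosen so that $\exp(q\int_0^tk_s\,\dd s)=(I/\int_t^Ta_s\,\dd s)^\sigma$. Hence
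\begin{equation}\label{w}
w_t\to\infty\quad\text{as }t\uparrow T,\qquad\text{and}\qquad
\delta_t\xi_tw_t^q=\Big(\frac{qI}\sigma\,k_t\Big)^\sigma .
\end{equation}
The noise cancels in $Z$. By Lemma \ref{KR}(b), $\rho_t=w_t^2\|Z_t\|_H^2$ is locally absolutely continuous on $[0,T)$, and for a.e.\ $t$
\[
\rho_t'=w_t^2\big(2\la A(t,X_t)-A(t,Y_t),Z_t\ra-\gamma_t\|Z_t\|_H^2\big).
\]
This vanishes where $Z_t=0$. Elsewhere we use \eqref{c1}, \eqref{c2}, the identity $\alpha-\sigma=2-q$ and \eqref{w}:
\begin{equation}\label{ode}
-\rho_t'\ge\delta_t\xi_tw_t^2\|Z_t\|_{B_t}^\sigma\|Z_t\|_H^{2-q}
=\Big(\frac{qI}\sigma\Big)^\sigma\|k_tZ_t\|_{B_t}^\sigma\,\rho_t^{1-q/2}.
\end{equation}
Thus $\rho$ is nonincreasing, and $\|Z_t\|_H\le\|x-y\|_H/w_t\to0$. As $X$ is continuous, $Y_t\to X_T$. Finally, \eqref{ode} and the substitution $r=\rho_t$ give
\[
\Big(\frac{qI}\sigma\Big)^\sigma\int_0^T\|k_tZ_t\|_{B_t}^\sigma\,\dd t
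\le\int_{\{t:\,\rho_t>0\}}\rho_t^{q/2-1}(-\rho_t')\,\dd t
\le\int_0^{\rho_0}r^{q/2-1}\,\dd r=\frac2q\|x-y\|_H^q,
\]
because $q>0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\zeta_t=k_tB_t^{-1}Z_t$, which is defined $\dd t\times\PP$-a.e.\ by \eqref{energy}. It has a progressively measurable version, since $B_t^{-1}=\lim_n(B_t^*B_t+1/n)^{-1}B_t^*$ pointwise on the range of $B_t$. By \eqref{energy} and H\"older's inequality,
\[
\int_0^T\|\zeta_t\|_U^2\,\dd t\le L:=2C_*(T,\sigma)\|x-y\|_H^{2q/\sigma}\qquad\text{a.s.}
\]
Put
\[
R=\exp\Big[-\int_0^T\la\zeta_t,\dd W_t\ra_U-\frac12\int_0^T\|\zeta_t\|_U^2\,\dd t\Big].
\]
For $r>1$, the variable $R^r$ is the stochastic exponential of $-r\int\la\zeta,\dd W\ra_U$ multiplied by $\exp[\frac{r(r-1)}2\int_0^T\|\zeta_t\|_U^2\,\dd t]$. Therefore
\begin{equation}\label{R}
\E R^r\le e^{r(r-1)L/2}.
\end{equation}
By Novikov's criterion and Girsanov's theorem \cite[Theorem 10.14, Proposition 10.17]{DZ}, $\Q=R\PP$ is a probability measure that agrees with $\PP$ on $\F_0$, and $\tilde W_t=W_t+\int_0^t\zeta_s\,\dd s$ is a cylindrical Wiener process under $\Q$. Equation \eqref{Y} becomes
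\[
\dd Y_t=A(t,Y_t)\,\dd t+B_t\,\dd\tilde W_t,\qquad Y_0=y,\quad t<T.
\]
By uniqueness in law (see Remark \ref{law}), for each $t<T$ the law of $Y_t$ under $\Q$ is that of $X_t(y)$ under $\PP$. Let $t\uparrow T$. By Lemma \ref{key}, the law of $X_T$ under $\Q$ is that of $X_T(y)$ under $\PP$. In other words,
\[
P_TF(y)=\E\,[R\,F(X_T)] .
\]
H\"older's inequality and \eqref{R} with $r=p/(p-1)$ now yield
\[
(P_TF(y))^p\le P_TF^p(x)\,(\E R^r)^{p-1}\le P_TF^p(x)\exp\Big[\frac{pL}{2(p-1)}\Big],
\]
which is \eqref{H}. For bounded measurable $F$, \eqref{R} with $r=2$ yields
\[
|P_TF(y)-P_TF(x)|\le\|F\|_\infty\,\E|R-1|\le\|F\|_\infty\,(e^L-1)^{1/2}.
\]
Since $L\to0$ as $y\to x$, the operator $P_T$ is strong Feller.\qed

\begin{rem}\label{law}
Uniqueness in law is used in the same way in \cite{W07,L,O,W15}. It is the only step that needs the hypothesis on $\F_0$, so we recall the standard argument.

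Apply Lemma \ref{KR}(a) in the augmented filtration generated by $\F_0$ and $W$. This gives $X(y)=\Phi(\omega,W)$ a.s., with $\Phi$ measurable for the product of $\F_0$ and the Borel $\sigma$-field of the noise paths. A Wiener process is independent of $\F_0$, and $\Q=\PP$ on $\F_0$. Hence, on this product $\sigma$-field, $(\omega,\tilde W)$ has under $\Q$ the same law as $(\omega,W)$ has under $\PP$. The coefficients depend on $\omega$ only through $\F_0$, so under $\Q$ the process $\Phi(\omega,\tilde W)$ solves the same equation as $Y$. For $S<T$, both have paths in $C([0,S];H)\cap L^\alpha(0,S;V)$. They coincide by Lemma \ref{KR}(b), (A2) and Gronwall's lemma.
\end{rem}

\section{Examples}

\begin{exa}[Stochastic porous media equation]
Let $r\ge1$, $U=L^2(0,1)$, $V=L^{r+1}(0,1)$ and $H=H^{-1}(0,1)$, and consider
\[
\dd X_t=\Delta(|X_t|^{r-1}X_t)\,\dd t+\dd W_t
\]
with Dirichlet boundary conditions. Conditions (A1)--(A4) hold with $\alpha=r+1$ (see \cite{W07}), and $\|u\|_B=\|u\|_{L^2}\le\|u\|_V$. For real $s,s'$ one has
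\[
(|s|^{r-1}s-|s'|^{r-1}s')(s-s')\ge2^{1-r}|s-s'|^{r+1}.
\]
So we may take $N=\|\cdot\|_V^{r+1}$, $\sigma=r+1$, $\delta=2^{2-r}$, $\xi=1$ and $\gamma=0$. Then $q=2$, the gain is $k_t=\frac{r+1}{2(T-t)}$, and \eqref{H} holds with exponent $4/(r+1)$ and
\[
C_*=\tfrac18\,(r+1)^2\,4^{\frac{r-2}{r+1}}\,T^{-\frac{r+3}{r+1}} .
\]
\end{exa}

In the remaining examples $V=H=U=\mathbb R$, $\alpha=\sigma=2$ and $N(u)=u^2$.

\begin{exa}[Optimality of the constant]\label{sharp}
Suppose that $X_T(x)$ is a fixed nonzero multiple of $x+G$, with $G$ a centred Gaussian variable of variance $v$. Testing \eqref{H} on exponential functions shows that its constant must be at least $1/(2v)$.

Take $s_t=\varepsilon+(T-t)^+$, $A(t,u)=-u/(2s_t)$ and $B_t=\sqrt{s_t}$. The hypotheses hold with $\delta_t=1/s_t$, $\xi_t=s_t$ and $\gamma=0$, so $C_*=1/(2T^2)$. Solving the equation gives $v=T(T+\varepsilon)$. Letting $\varepsilon\downarrow0$, we see that $C_*(T,2)$ cannot be multiplied by any factor smaller than $1$ when $\alpha=2$.

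Next take $A=0$ and $B=1$, so that the hypotheses hold with $\delta=\xi=\gamma=1$. Here $v=T$, and a constant of order $T^{-2}$ is impossible for large $T$. Thus the simplified constant for time-independent $\delta,\xi$ is not valid for general $\gamma$.
\end{exa}

\begin{exa}[Coefficients depending on the noise]\label{random}
For $n\ge1$ let $O_t=\int_0^te^{-n(t-s)}\,\dd W_s$, and take
\[
A(t,u,\omega)=-u-(n-1)O_t(\omega),\qquad B=1 .
\]
These coefficients are progressively measurable and satisfy (A1)--(A4) with $f_t=1+(n-1)^2O_t^2$. They satisfy \eqref{c1} and \eqref{c2} with $\delta=2$, $\xi=1$, $\gamma=0$, whatever $n$ is. The solution is $X_t(x)=e^{-t}x+O_t$, and $\E O_T^2\le1/(2n)$.

Suppose that \eqref{H} held with a finite constant independent of $n$, as both $C$ and $C_*$ are. Take $x=0$, $y=1$ and $F(z)=\eta+\min\{|z|,1\}$. Letting $n\to\infty$ and then $\eta\downarrow0$ would give $e^{-pT}\le0$. So Theorem \ref{main} does not extend to arbitrary progressively measurable coefficients, with either constant.
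\end{exa}

\end{document}
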